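\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\A{{\cal A}}\def\D{{\cal D}}\def\G{{\cal G}}\def\N{{\cal N}}
\def\HH{{\cal H}}\def\I{{\cal I}}\def\J{{\cal J}}\def\EE{{\cal E}}
\def\tJ{\widetilde{\cal J}}
\def\e{\epsilon}\def\al{\alpha}\def\vt{\vartheta}
\def\Ent{{\rm Ent}}\def\ind{{\bf 1}}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}
\title{Exact Upper Tails for Random Walk in Random Scenery\\
in Dimension Three or More}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be a random walk in random scenery on $\Z^d$, $d\ge3$, whose
scenery satisfies $\log P(\eta(0)>s)\sim-c_\al s^\al$. We determine the
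annealed quantity $\log P(X_n\ge t)$ up to a factor $1+o(1)$, for every
$\al\ge1$ and every $t\gg\sqrt n$. Neither the walk nor the scenery has to
be symmetric. One variational formula covers all scales up to $n^{1+1/\al}$,
including the critical exponent $\al=d/2$ and the transitions between
regimes. For $1\le\al<d/2$ it gives
$-\log P(X_n\ge ny)\sim J(ny)^{\al/(\al+1)}$, with $J$ expressed through a
discrete Sobolev-type constant.
\end{abstract}

\section{Introduction}
Let $\{S_k,k\ge0\}$ be a centered random walk on $\Z^d$, $d\ge3$, with law
$\P_x$ when started at $x$. Let $\{\eta(x),x\in\Z^d\}$ be centered i.i.d.\
variables, the {\it scenery}, with law $P_\eta$ and variance $\sigma^2$. We
work under $P=\P_0\otimes P_\eta$. The random walk in random scenery of
Kesten and Spitzer \cite{KS} and Borodin \cite{Bo} is
\[
X_n=\sum_{k=0}^{n-1}\eta(S_k)=\bra{\eta,l_n},\qquad\text{where}\quad
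l_n(x)=\sum_{k=0}^{n-1}\ind_{S_k=x}.
\]
The variable $X_n/\sqrt n$ is asymptotically Gaussian, with variance
$\Sigma^2=\sigma^2(2G-1)$, where $G=\E_0[l_\infty(0)]$. We study
$P(X_n\ge t)$ for $t=t_n\gg\sqrt n$, assuming that
\begin{equation}\label{tail}
\log P_\eta(\eta(0)>s)\sim-c_\al s^\al\quad(s\to\infty),
\qquad\al\ge1,\ c_\al>0.
\end{equation}
Put $a=\al/(\al+1)$ and $b=1/(\al+1)$. Asselah and Castell \cite{AC1} proved
that, for $1\le\al<d/2$ and a symmetric unimodal scenery,
$-\log P(X_n\ge ny)$ lies between two constant multiples of $(ny)^a$. Three
mechanisms compete in general, and each has been studied separately.
\begin{itemize}
\item {\it Gaussian fluctuations.} For symmetric walks and
$\sqrt n\ll t\ll n^{2/3}$, Fleischmann, M\"orters and Wachtel \cite{FMW}
show that $-\log P(X_n\ge t)\sim t^2/(2n\Sigma^2)$. For $d\ge5$ the speed
$t^2/n$, but not the constant, is found in a larger range in \cite{AC2}.
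\item {\it A few high values of the scenery.} The best result in the regime
of \cite{AC1} is due to Asselah \cite{As}. He takes $d\ge5$, the lazy
nearest-neighbor walk, a symmetric unimodal scenery, $1<\al<d/2$, and
$t=yn^\beta$ with $\frac{\al+1}{\al+2}<\beta<1+\frac1\al$. He shows by
subadditivity that $t^{-a}\log P(X_n\ge t)$ converges. For $\ell^q$ norms of
local times in continuous time, Castell \cite{Ca} and Laurent \cite{La}
obtain rates given by Sobolev constants. The case $\al<1$ is studied in
\cite{GHK}.
\item {\it Confinement in a large ball.} For symmetric walks, $\al>d/2$ and
$t$ of order $n$ or larger, Gantert, K\"onig and Shi \cite{GKS} find the
exact rate. They leave open the case $\al=d/2$ and the scales $t\ll n$. For
$d\ge5$ and $n^{(d+2)/(d+4)}\ll t\ll n$, the speed $t^{d/(d+2)}$ is obtained
in \cite{AC2} with a logarithmic loss in the upper bound.
\end{itemize}

We treat the three mechanisms together. Let
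$H(\lambda)=\log E_\eta e^{\lambda\eta(0)}$, let $H^*$ be its Legendre
transform, and put $\HH(f)=\sum_xH^*(f(x))$. Let $\Pi$ be the transition
operator of the walk. For summable $\mu\ge0$, the Donsker--Varadhan
functional \cite{DV} is
\[
I(\mu)=\sup\big\{\bra{\log(U/\Pi U),\mu}:\ 0<\inf U\le\sup U<\infty\big\}.
\]
The cost of reaching level $t$ with a scenery profile $f$ and an occupation
profile $\mu$ is
\[
\J(n,t)=\inf\big\{\HH(f)+I(\mu):\ f,\mu\ge0,\ \|\mu\|_1\le n,\
\bra{f,\mu}\ge t\big\}.
\]
To describe its order, let $\Psi(s)=s^2$ on $[0,1]$ and $\Psi(s)=s^\al$ on
$[1,\infty)$. For $t\le n^{1+1/\al}$ set
\begin{equation}\label{w}
w=w(n,t)=\min_{t/n\le s\le t^b}(t/s)^{\frac d{d+2}}\,\Psi(s)^{\frac2{d+2}},
\end{equation}
and for larger $t$ set $w=n$. Here $s$ is the height of the scenery on a ball
in which the walk spends a time $t/s$. The minimum is attained at $t/n$, $1$
or $t^b$. The assumptions of the following theorem are those of
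Section~\ref{model}.

\begin{theorem}\label{main}
Let $d\ge3$ and $\al\ge1$. If $t\gg\sqrt n$ and $t=O(n^{1+1/\al})$, then
\begin{equation}\label{formula}
-\log P(X_n\ge t)\ \sim\ \I(n,t):=\inf_{0\le s\le t}
\Big\{\frac{(t-s)^2}{2n\Sigma^2}+\J(n,s)\Big\},
\end{equation}
and $\I(n,t)$ is of order $v:=\min(t^2/n,w)$. If $t\gg n^{1+1/\al}$, then
$-\log P(X_n\ge t)\sim c_\al k_0(t/n)^\al$, where $k_0$ is the least $k\ge1$
with $\P_0(S_k=0)>0$.
\end{theorem}

In the regime of \cite{AC1} the formula becomes explicit. For $\al\le d/2$
let $q=\al/(\al-1)\in(1,\infty]$, and set
\[
\rho=\inf_{\mu\ne0}\frac{I(\mu)}{\|\mu\|_q}\in(0,\infty),\qquad
J=(\al+1)\,c_\al^{\,b}\,(\rho/\al)^a .
\]

\begin{corollary}\label{cor1}
Assume $\sqrt n\ll t\ll n^{1+1/\al}$.
\begin{enumerate}
\item If $d\ge4$ and $1\le\al<d/2$, then
\[
-\log P(X_n\ge t)\sim\min_{0\le s\le t}
\Big\{\frac{(t-s)^2}{2n\Sigma^2}+Js^a\Big\}.
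\]
\item If $d=3$, $1\le\al<3/2$ and $t\gg n^{(\al+1)/(4-\al)}$, or if $d\ge3$,
$\al=d/2$ and $t\gg n$, then $-\log P(X_n\ge t)\sim Jt^a$.
\end{enumerate}
In particular $-\log P(X_n\ge ny)\sim J(ny)^a$ for all $d\ge3$,
$1\le\al<d/2$ and $y>0$. When $\al=1$, $\rho=-\log(1-1/G)$.
\end{corollary}

In the first case the minimizer jumps from $0$ to a positive fraction of $t$
at $t=\frac{\al+2}2(2b\Sigma^2Jn)^{(\al+1)/(\al+2)}$. When $d=3$ and
$1<\al<3/2$, Theorem~\ref{main} exhibits an additional phase, of speed
$t^{4/5}n^{-1/5}$, for $n^{2/3}\ll t\ll n^{(\al+1)/(4-\al)}$.

For $\al>d/2$ the lattice disappears from the rate. Let $\Gamma$ be the
covariance matrix of $S_1$, and
$\EE_c(\psi)=\frac12\int\nabla\psi\cdot\Gamma\nabla\psi$. Define
\[
\chi(\tau)=\inf\Big\{\int H^*(\varphi)+\EE_c(\psi):\ \varphi\ge0,\
\psi\in H^1(\R^d),\ \int\psi^2\le\tau,\ \int\varphi\psi^2\ge1\Big\}.
\]

\begin{corollary}\label{cor2}
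If the walk is symmetric, $\al>d/2$ and $\sqrt n\le t\ll n^{1+1/\al}$, then
$\J(n,t)\sim t^{d/(d+2)}\chi(n/t)$. If moreover $d\ge4$ and
$\sqrt n\ll t\ll n$, then $\chi_\infty=\inf_\tau\chi(\tau)$ is positive and
\[
-\log P(X_n\ge t)\sim\min_{0\le s\le t}
\Big\{\frac{(t-s)^2}{2n\Sigma^2}+\chi_\infty s^{\frac d{d+2}}\Big\}.
\]
\end{corollary}

The proof does not use the level sets of the local times. We reveal the
conditioned scenery site by site, and split it into a profile, paid for by
relative entropy, and a martingale noise. This is a mean-field argument in
the spirit of \cite{CD,El,Au}, and it uses the chain rule as in Marton's
method \cite{Ma}. The noise is not negligible here: it produces the Gaussian
term in \eqref{formula}. To analyze it we condition on a skeleton of the
walk, as in \cite{BBH}. The idea of translating distant clusters towards each
other is in \cite{As}. A formula of the shape \eqref{formula} appears for
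$d=2$, at one scale, in \cite{FMW}. We do not treat $d\le2$ or $\al<1$.

Section~\ref{model} contains the assumptions and three auxiliary statements.
From them we derive the lower bound in Section~\ref{lower} and the upper
bound in Section~\ref{upper}. The explicit rates are computed in
Section~\ref{explicit}. The auxiliary statements are proved in the Appendix.

\section{Model}\label{model}
\noindent{\bf Assumptions on the random walk.} The increments are centered,
their support generates $\Z^d$, and $\E_0e^{\lambda|S_1|}<\infty$ for some
$\lambda>0$, where $|\cdot|$ is the sup norm. Write $p_k(z)=\P_0(S_k=z)$,
$p=p_1$ and $G_k=\sum_{j<k}p_j$. We use four standard estimates, which come
from Fourier analysis \cite[\S7]{Sp}, Doob's inequality, the local limit
theorem and the invariance principle respectively:
\begin{gather}
\|p_k\|_\infty\le Ck^{-d/2},\qquad 1-{\rm Re}\,\hat p(\xi)\ge c|\xi|^2
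\ \text{ on }[-\pi,\pi]^d;\label{W1}\\
\P_0(\max_{j\le k}|S_j|\ge r)\le C\exp(-c\min(r^2/k,r));\label{W2}\\
\text{for each $z$, }\ p_k(z)\ge c(1+|z|)^{-d}\ \text{ for some }
1\le k\le C(1+|z|)^2;\label{W3}\\
\text{for each $R\ge1$, }\ \P_0(S_k=0,\ \max_{j\le k}|S_j|\le CR)\ge
e^{-Ck/R^2}\ \text{ for some }k\ge1.\label{W4}
\end{gather}
From \eqref{W1} we get $\|G_k\|_2^2\le C\sqrt k$ and
$\E_0\|l_k\|_2^2=(2G-1)k+O(\sqrt k)$.

\medskip\noindent{\bf Assumptions on the scenery.} The scenery is centered,
satisfies \eqref{tail}, and $E_\eta e^{\lambda|\eta(0)|}<\infty$ for some
$\lambda>0$. Then $H^*(s)\ge c\min(s^2,|s|)$ on $\R$, and
\begin{equation}\label{Hstar}
H^*(s)\sim c_\al s^\al\quad(s\to+\infty),\qquad H^*\asymp\Psi\ \text{ on }\R^+.
\end{equation}
Indeed, $H^*(s)\le-\log P_\eta(\eta(0)\ge s)$ for $s\ge0$. If $c'<c_\al$,
then $E_\eta e^{c'\eta(0)_+^\al}<\infty$, and bounding $c'x_+^\al$ below by
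its tangent at $s$ gives $H^*(s)\ge c's^\al-C$. Near zero,
$H^*(s)\sim s^2/(2\sigma^2)$.

\medskip\noindent{\bf Some notations.} Unless stated otherwise,
$\sqrt n\le t=O(n^{1+1/\al})$ and $n\to\infty$. Constants $c,C$ may depend on
fixed parameters such as $M$ and $\e$, but the constant in $O(\e)$ does not
depend on $\e$. We put $\theta=v/t$. From \eqref{w},
\begin{equation}\label{scales}
n^{1/5}\le w\le\min(n,t^a),\qquad n\theta^2\le v,\qquad\theta\le n^{-b/2}.
\end{equation}
Let $\A=\{\max_{k\le n}|S_k|\le n^2\}$, so that $\P_0(\A^c)\le Ce^{-cn^2}$.
Let $\Lambda=\{x:|x|\le2n^2\}$ and $L=\log^3n$. Relative entropy with respect
to the scenery law is denoted $\Ent$. We also need the quantity
\[
\tJ(n,t)=\inf_{h\ge0}\big\{\HH(h)-\log\P_0(\bra{h,l_n}\ge t)\big\}.
\]
By convexity and \eqref{Hstar}, $H^*((1+\e)s)\le(1+O(\e))H^*(s)$ for $s\ge0$
and $\e\le1$. Dilating the scenery profile therefore gives
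\begin{equation}\label{dil}
\J(n,(1+\e)t)\le(1+O(\e))\J(n,t),\quad\text{and likewise for }\tJ
\text{ and }\I.
\end{equation}

\medskip\noindent{\bf Three reductions.} The first one concerns the walk in a
deterministic profile.

\begin{proposition}\label{det}
$\J(n,t)\asymp w$ and $\tJ(n,t)\sim\J(n,t)$.
\end{proposition}

With \eqref{dil}, this gives $\I(n,t)\asymp v$. In the next two lemmas we
assume $t\gg\sqrt n$, so that $v\to\infty$.

Order the sites of $\Lambda$. Given a law $\nu$ on $\R^\Lambda$, let $\nu_x$
be the conditional law of $\eta(x)$ given the preceding sites. Define
\begin{equation}\label{split}
f(x)=\begin{cases}\eta(x)&\text{if }|\eta(x)|>L,\\
\text{the mean of }\nu_x(\,\cdot\mid[-L,L])&\text{otherwise,}\end{cases}
\qquad\zeta=\eta-f,
\end{equation}
with $f=\zeta=0$ outside $\Lambda$. In Section~\ref{app-dec} we define a
class of {\it regular} functions on $\Z^d$, which depends on $n$ and $t$ but
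not on $\nu$.

\begin{lemma}\label{dec}
Fix $M$. If $\Ent(\nu)\le Mv$, then $\nu(\zeta\text{ is regular})\to1$ and
\[
E_\nu\HH(f)\le(1+o(1))\Ent(\nu)+o(1).
\]
\end{lemma}

A regular function contributes to $X_n$ like an independent Gaussian variable.

\begin{lemma}\label{gauss}
Fix $M,\e>0$. For each $n$, let $\zeta$ be regular, $h\ge0$, and
$s,u\in[0,t]$. Put $F=\bra{h,l_n}$ and $Y=\bra{\zeta,l_n}$.
\begin{enumerate}
\item[(i)] If $u\ge\e t$, then
\[
\P_0(F\ge s,Y\ge u)\le e^{o(v)}\big(\P_0(F\ge s-\e t)\,e^{-u^2/(2n\Sigma^2)}
+e^{-Mv}\big).
\]
\item[(ii)] If $\pi:=\P_0(F\ge s)e^{-u^2/(2n\Sigma^2)}\ge e^{-Mv}$, then
$\P_0(F+Y\ge s+u-\e t)\ge e^{-o(v)}\pi$.
\end{enumerate}
\end{lemma}

These statements hold along arbitrary sequences, so their error terms are
uniform.

\section{Lower Bound}\label{lower}
Fix $\e>0$. Choose $s$ optimal within $1$ in \eqref{formula}, and put
$u=t-s$. If $s\ge\e t$, take $h$ optimal within $1$ for $\tJ(n,s)$. Otherwise
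keep $u$, replace $s$ by $0$, and take $h=0$. In both cases
$s+u\ge(1-\e)t$, and Proposition~\ref{det} gives
\begin{equation}\label{lb1}
\HH(h)-\log\P_0(\bra{h,l_n}\ge s)+\frac{u^2}{2n\Sigma^2}\le\I(n,t)+o(v).
\end{equation}

We now build a product law $\nu$ on $\R^\Lambda$. By \eqref{tail} and
\eqref{Hstar}, there is $s_1$ such that
$-\log P_\eta(\eta(0)\ge y)\le(1+\e)H^*(y)$ for $y>s_1$. If $h(x)>s_1$, let
$\nu_x=P_\eta(\,\cdot\mid\eta(x)\ge h(x))$.

If $h(x)\le s_1$, let $\nu_x$ have density proportional to
$e^{\lambda\eta}\ind_{|\eta|\le L}$, with $\lambda$ chosen so that its mean
is $h(x)$. Its entropy is $H_L^*(h(x))$, where
$H_L(\lambda)=\log E_\eta[e^{\lambda\eta};|\eta|\le L]$. As in the proof of
Cram\'er's theorem \cite[\S2.2.1]{DZ}, $H_L^*$ decreases to $H^*$, and by
Dini's theorem the convergence is uniform on $[0,s_1]$. For small means, the
maximizing $\lambda$ stays in a neighborhood of zero on which
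$H-H_L\le Ce^{-cL}$. Hence $H_L^*\le(1+\e)H^*+Ce^{-cL}$ on $[0,s_1]$, and
\[
\Ent(\nu)\le(1+\e)\HH(h)+o(1).
\]

For this $\nu$, the profile $f$ in \eqref{split} satisfies $f\ge h$ on
$\Lambda$, $\nu$-almost surely. Let $\Omega$ be the set of sceneries for which
this holds and $\zeta$ is regular. By Lemma~\ref{dec}, $\nu(\Omega)\to1$. The
entropy inequality gives
\[
-\log P_\eta(\Omega)\le\frac{\Ent(\nu)+1}{\nu(\Omega)}\le(1+\e)\HH(h)+o(v).
\]
If $\eta\in\Omega$, then $X_n\ge F+Y$ on $\A$. So Lemma~\ref{gauss}(ii) yields
\[
\P_0(X_n\ge(1-2\e)t)\ge e^{-o(v)}\,\P_0(F\ge s)\,e^{-u^2/(2n\Sigma^2)}.
\]
Multiplying the last two bounds and using \eqref{lb1}, we obtain
\[
-\log P(X_n\ge(1-2\e)t)\le(1+\e+o(1))\,\I(n,t).
\]
We apply this with $t/(1-2\e)$ in place of $t$, use \eqref{dil}, and let
$\e\to0$. This proves the lower bound on the probability in \eqref{formula}.

\section{Upper Bound}\label{upper}
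Let $\Phi(\eta)=\P_0(X_n\ge t,\ \A)$ and $Z=E_\eta\Phi$. Since $\P_0(\A^c)$
is negligible, it suffices to bound $Z$. We may assume
$-\log Z\le\I(n,t)\le Mv$. The law $d\nu=\Phi\,dP_\eta/Z$ satisfies
\[
-\log Z=\Ent(\nu)+E_\nu[-\log\Phi],
\]
and both terms are nonnegative. By Lemma~\ref{dec}, the nonnegative variable
$\HH(f)-\log\Phi$ has $\nu$-mean at most $-\log Z+o(v)$, and $\zeta$ is
regular with probability tending to one. So we can fix {\it one} scenery for
which $\zeta$ is regular and, with $h=f_+$,
\begin{equation}\label{ub1}
\HH(h)-\log\P_0(F+Y\ge t)\le-\log Z+o(v).
\end{equation}
Here we used $\HH(h)\le\HH(f)$, and $X_n\le F+Y$ on $\A$.

Let $1/\e$ be an integer. The event $\{F+Y\ge t\}$ is covered by
$\{F\ge t-\e t\}$ and the events $\{F\ge t-u-\e t,\ Y\ge u\}$ for
$u=\e t,2\e t,\dots,(1-\e)t$. Apply Lemma~\ref{gauss}(i) with $3M$ in place
of $M$. The term $e^{-3Mv}$ is negligible, because
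$\P_0(F+Y\ge t)\ge e^{-2Mv}$ by \eqref{ub1}. Hence, for some $u\in[0,t]$ and
$s=t-u-2\e t$,
\[
-\log Z\ge\HH(h)-\log\P_0(F\ge s)+\frac{u^2}{2n\Sigma^2}-o(v).
\]
If $s\ge\e t$, the first two terms add up to at least
$\tJ(n,s)\sim\J(n,s)$. Otherwise $u\ge(1-3\e)t$. In both cases
\[
-\log Z\ge(1-o(1))\,\I(n,(1-3\e)t)-o(v).
\]
With \eqref{dil}, this completes the proof of \eqref{formula}.

\section{Explicit Rates}\label{explicit}
We use the Dirichlet form $\EE(g)=\bra{g,g-\Pi g}$ and the inequalities
\begin{equation}\label{sob}
c\|\mu\|_{d/(d-2)}\le\EE(\sqrt\mu)\le I(\mu).
\end{equation}
The first is the Sobolev inequality on $\Z^d$ \cite{Va}, since $\EE$ is
comparable to the nearest-neighbor form. The second is proved in
Lemma~\ref{DV}. They show that $\rho>0$ when $\al\le d/2$.

\subsection{The case $t\gg n^{1+1/\al}$}
The walk can repeat a loop of length $k_0$ at a cost $e^{-Cn}$, and we can ask
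that $\eta\ge t/n$ on its $k_0$ sites. This gives the lower bound.
Conversely, $\|l_n\|_\infty\le\lceil n/k_0\rceil$, so that
$\|l_n\|_q\le(1+o(1))nk_0^{-1/\al}$ with $q=\al/(\al-1)$. By H\"older's
inequality, $X_n\ge t$ forces the sum of $\eta_+^\al$ over the range to be at
least $(1-o(1))k_0(t/n)^\al$. For any $c'<c_\al$, this has probability at
most $\exp(Cn-(c'-o(1))k_0(t/n)^\al)$. Theorem~\ref{main} is proved.

\subsection{Proof of Corollary~\ref{cor1}}
We show that $\J(n,t)\sim Jt^a$ under the stated conditions. This suffices,
since values $s\le\e t$ in \eqref{formula} can be replaced by $s=0$ at a
relative cost $O(\e)$, and since $t^2/n\gg t^a$ in the second case. Note that
\[
Jt^a=\min_{T>0}\{c_\al(t/T)^\al+\rho T\},
\]
with a minimizer $T\asymp t^a=o(n)$.

Choose $\mu$ with $\|\mu\|_q=1$ and $I(\mu)\le\rho+\e$. Choose a finitely
supported $\phi\ge0$ with $\|\phi\|_\al=1$ and $\bra{\phi,\mu}\ge1-\e$. The
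pair $\big(t\phi/((1-\e)T),\,T\mu\big)$ and \eqref{Hstar} give
$\J(n,t)\le(1+O(\e))Jt^a$.

Conversely, let $(f,\mu)$ be admissible with cost at most $Ct^a$. Choose
$s_1$ such that $H^*(s)\ge(1-\e)c_\al s^\al$ for $s>s_1$. The sites where
$f\le\e t/n$ contribute at most $\e t$ to $\bra{f,\mu}$. By H\"older's
inequality and \eqref{sob}, the sites where $\e t/n<f\le s_1$ contribute at
most
\[
Ct^a\Big(t^a\sup_{\e t/n<s\le s_1}\frac{s^{d/2}}{\Psi(s)}\Big)^{2/d}.
\]
For $d\ge4$ the supremum is bounded, and for $d=3$ it is at most
$C(1+\sqrt{n/t})$. For $t\gg n$ there are no such sites. In each case of the
corollary this contribution is thus $o(t)$. With
$y=\|f\ind_{f>s_1}\|_\al$ we get $y\|\mu\|_q\ge(1-2\e)t$. So the cost is at
least
\[
(1-\e)c_\al y^\al+(1-2\e)\rho t/y\ge(1-2\e)Jt^a.
\]

Finally let $\al=1$, and recall that the return probability is $1-1/G$.
Testing $I$ with $U(y)=\P_y(S\text{ visits }x)+\delta$ and letting
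$\delta\to0$ gives $I(\mu)\ge-\mu(x)\log(1-1/G)$ for each $x$. For the
converse, let $\mu$ be the mean occupation measure of the first excursion
from $0$, conditioned to last at most $k$ steps. Then $\mu(0)=1$. The proof
of Lemma~\ref{DV}(i), applied at this bounded stopping time, shows that
$I(\mu)\le-\log\P_0(\text{return by time }k)$. Let $k\to\infty$.\qed

\subsection{Proof of Corollary~\ref{cor2}}
Define $\J_c$ as $\chi$, with the constraints $\int\psi^2\le n$ and
$\int\varphi\psi^2\ge t$. Rescaling space by $t^{1/(d+2)}$ gives
$\J_c=t^{d/(d+2)}\chi(n/t)$, and \eqref{dil} holds for $\J_c$. Since
$\al>d/2$ and $t\ll n^{1+1/\al}$, \eqref{w} gives $w\ll t^a$, that is
$w^{1+1/\al}\ll t$.

Let $(f,\mu)$ be nearly optimal for $\J$, and $g=\sqrt\mu$. Then
$\|f\|_\infty\le Cw^{1/\al}$. Choose $\delta\to0$ with
$w^{1+1/\al}\ll\delta^2t$. Let $\psi$ be the function on $\R^d$ with Fourier
transform $\hat g\ind_{|\xi|\le\delta}$. By Plancherel's identity,
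$\int\psi^2\le n$, $\EE_c(\psi)\le(1+o(1))\EE(g)$, and for $y\in[0,1)^d$
\[
\sum_x|\psi(x+y)-g(x)|^2\le C\EE(g)/\delta^2\le Cw/\delta^2 .
\]
So $\varphi=f(\lfloor\cdot\rfloor)$ satisfies
$\int\varphi\psi^2\ge(1-o(1))t$. Therefore $\J_c\le(1+o(1))\J$.

Conversely, let $(\varphi,\psi)$ be nearly optimal for $\J_c$, with
$\psi\ge0$. By \eqref{Hstar}, the part of $\varphi$ above $w^{1/\al}$ has
$L^{d/2}$ norm at most $Cw^{1/\al}$. By the Sobolev inequality on $\R^d$,
removing it changes $\int\varphi\psi^2$ by $o(t)$. After this removal, let
$f$ and $g^2$ be the averages of $\varphi$ and $\psi^2$ over unit cells, and
let $\mu=g\,\Pi g$. Then $\HH(f)\le\int H^*(\varphi)$, $\|\mu\|_1\le n$, and
\[
\EE(g)\le\frac12\sum_zp(z)\|\psi(\cdot+z)-\psi\|_2^2\le\EE_c(\psi).
\]
Both $\int(\psi-g(\lfloor\cdot\rfloor))^2$ (by Poincar\'e's inequality) and
$\|g-\Pi g\|_2^2$ are $O(w)$. Since $w\|\varphi\|_\infty=o(t)$, it follows
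that $\bra{f,\mu}\ge(1-o(1))t$. The weights $g(x)p(y-x)g(y)$ are symmetric
and have marginal $\mu$. Jensen's inequality for these weights gives, for
every $U$,
\[
\bra{\log(U/\Pi U),\mu}\le\bra{\log(g/\Pi g),g\,\Pi g}\le\EE(g).
\]
Therefore $\J\le(1+o(1))\J_c$. For $d\ge4$ and $t\le n$ we have
$w=t^{d/(d+2)}$, so $\chi_\infty>0$ by Proposition~\ref{det}. The last
assertion then follows from Theorem~\ref{main}.\qed

\section{Appendix}
\subsection{On the Donsker--Varadhan functional}
The functional $I$ is nonnegative, positively homogeneous and subadditive.
For an event $B$ depending on $S_0,\dots,S_k$, write $\mu_B=\E_x[l_k\mid B]$.

\begin{lemma}\label{DV}
(i) If $B\subset\{S_k=x\}$, then $I(\mu_B)\le-\log\P_x(B)$.

(ii) For every summable $\mu\ge0$, $\EE(\sqrt\mu)\le I(\mu)$.

(iii) For $k=n$ and any $B$, the function $g=\sqrt{\mu_B+n^{-2}}-n^{-1}$
satisfies $\EE(g)\le-\log\P_x(B)+2\log n$.
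\end{lemma}
\begin{proof}
The product $\prod_{j<k}U(S_{j+1})/\Pi U(S_j)$ has mean one. Restricting to
$B$ and using Jensen's inequality, we get
\begin{equation}\label{jensen}
\bra{\log(U/\Pi U),\mu_B}\le-\log\P_x(B)+\E_x[\log(U(x)/U(S_k))\mid B].
\end{equation}
This proves (i). Now take $U=\sqrt{\mu+\delta^2}$ and $g=U-\delta$, which is
summable. Since $\log y\ge1-1/y$,
\[
\bra{\log(U/\Pi U),\mu}\ge\sum_x(U^2-\delta^2)\Big(1-\frac{\Pi U}U\Big)
=\EE(g)+\delta^2\sum_x\Big(\frac{\Pi U}U-1\Big).
\]
The last sum is at least $\sum_zp(z)\sum_x\log(U(x+z)/U(x))=0$. Letting
$\delta\to0$ gives (ii), by Fatou's lemma. Taking $\delta=1/n$ and using
\eqref{jensen} gives (iii).
\end{proof}

\subsection{On the speed, and a localization lemma}
We first prove that $\J(n,t)\asymp w$. By \eqref{dil} we may assume
$t\le n^{1+1/\al}$. Let $s$ be optimal in \eqref{w}, let $T=t/s\le n$, and
define $R\ge1$ by $R^{d+2}=T/\Psi(s)$. By \eqref{W4} and Lemma~\ref{DV}(i),
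there is $\mu$ of mass $T$, supported in $\{|x|\le CR\}$, with
$I(\mu)\le CT/R^2$. Taking $f=s$ on this box gives $\J(n,t)\le Cw$.

For the converse, \eqref{w} says that $(ws/t)^{d/2}\le\Psi(s)/w$ on
$[t/n,t^b]$. Up to a constant, this remains true on $[\e t/n,Ct^b]$, and for
all $t=O(n^{1+1/\al})$. Hence $f\ge0$ and $\HH(f)\le Mw$ imply
\begin{equation}\label{crit}
\|f\|_\infty\le Ct^b,\qquad\sum_{x:f(x)>\e t/n}(wf(x)/t)^{d/2}\le C.
\end{equation}
Take $M=1$ and $\e=1/2$. If $\|\mu\|_1\le n$, H\"older's inequality and
\eqref{sob} give $\bra{f,\mu}\le t/2+CtI(\mu)/w$. Thus $\J(n,t)\ge cw$.

Partition $\Z^d$ into cubes of side $\ell=\lceil\sqrt{n/w}\,\rceil$.

\begin{lemma}\label{loc}
Fix $M,\e>0$. There is $K$ such that the following holds for large $n$. If
$f\ge0$ and $\HH(f)\le Mw$, there is a union $D$ of at most $K$ cubes such
that $f'=f\ind_{D^c}$ satisfies
\begin{gather}
\bra{f',\mu}\le\e t\,(2+I(\mu)/w)\quad\text{whenever }\|\mu\|_1\le n,
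\label{loc1}\\
\P_0\big(\bra{f',l_n}\ge(4+2y)\e t\big)\le e^{-yw}\quad\text{for }y\ge0.
\label{loc2}
\end{gather}
\end{lemma}
\begin{proof}
Let $D$ be the union of the cubes which contribute more than $\delta$ to the
sum in \eqref{crit}. There are at most $C/\delta$ of them. Let
$f_1=f'\ind_{f>\e t/n}$. Apply the Sobolev inequality to $g$ times a
$1/\ell$-Lipschitz cutoff around each cube $Q$, and sum over $Q$:
\[
\sum_Q\|g^2\ind_Q\|_{d/(d-2)}\le C\big(\EE(g)+\ell^{-2}\|g\|_2^2\big).
\]
For $\delta$ small, H\"older's inequality on each cube now gives
\[
\bra{f_1,g^2}\le\e t\big(\EE(g)/w+\|g\|_2^2/n\big).
\]
Since $f'-f_1\le\e t/n$, \eqref{loc1} follows from Lemma~\ref{DV}(ii).

Let $B$ be the event in \eqref{loc2}, and take $g$ as in
Lemma~\ref{DV}(iii). Then $g^2\le\mu_B\le2g^2+n^{-2}$. Also
$\|f_1\|_1\le Ct^bw/\Psi(\e t/n)\le Ctn$. Since $w\gg\log n$,
\[
(4+2y)\e t\le\bra{f',\mu_B}\le\e t\big(4-2w^{-1}\log\P_0(B)\big).\qedhere
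\]
\end{proof}

\subsection{On loops}
We finish the proof of Proposition~\ref{det}. Let $h=f\ind_D$ be as in
Lemma~\ref{loc}, and put $F_k=\bra{h,l_k}$. A {\it loop type} is a triple
$\omega=(x,k,r)$ with $x\in D$ and integers $k\ge1$, $r\ge0$. Its cost is
\[
c(\omega)=-\log\P_x(S_k=x,\ F_k\ge r).
\]

\begin{lemma}\label{loops}
For $x\in\Z^d$, $k\le n$ and an integer $r\ge0$, there are at most $K$ loop
types $\omega_i=(x_i,k_i,r_i)$ such that $\sum k_i\le k+C\ell^2$,
$\sum r_i\ge r-K$, $r_i\le r$, and
\[
\P_x(F_k\ge r)\le n^C\exp\Big(-\sum_ic(\omega_i)\Big).
\]
\end{lemma}
\begin{proof}
Consider the path up to time $k-1$. Its first segment runs from the first
visit to $D$ until the last visit to the cube then entered. The next segment
starts at the following visit to $D$, and so on. There are at most $K$
segments, and they carry all of $F_k$. Record their end times, their end
points, and the integer parts $r_i$ of their contributions to $F_k$, capped
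at $r$. There are at most $n^C$ possible records. By the Markov property, the
probability of a record is at most a product over its segments. By
\eqref{W3}, each segment can be closed into a loop in at most $C\ell^2$ more
steps, with probability at least $n^{-C}$.
\end{proof}

\noindent{\bf First step: $\tJ\le(1+o(1))\J$.} Take $(f,\mu)$ optimal within
$1$ for $\J(n,t)$. By \eqref{loc1}, after decreasing $\mu$ by a scalar factor
if necessary, $s:=\bra{h,\mu}$ lies in $[(1-O(\e))t,t]$. Let
$N=\lceil\log^4n\rceil$. Call $\omega$ {\it short} if $k\le2n/N$, $r\le2t/N$
and $c(\omega)<\infty$. There are finitely many short types.

Suppose that $\vt,\lambda\ge0$ satisfy $\vt r-\lambda k\le c(\omega)$ for all
short types. We claim that
\begin{equation}\label{dual}
\vt(s-CN)-\lambda(n+CN\ell^2)\le I(\mu)+CN\log n,
\end{equation}
with $C$ independent of $\vt$ and $\lambda$. Let $\tau$ be the first $k$ such
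that $k\ge n/N$ or $F_k\ge t/N$. By \eqref{crit}, $F_\tau\le2t/N$. For
$k\le\lceil n/N\rceil$ and $r\le2t/N$, Lemma~\ref{loops} only involves short
types, and gives
\[
\P_x(F_k\ge r)\le n^C\exp\big(-\vt(r-K)+\lambda(k+C\ell^2)\big).
\]
Summing over $k$ and $r$,
\[
\sup_x\E_x\sum_{k\le\tau}e^{\vt F_k-\lambda k}\le e^{\Delta-1},\qquad
\text{with}\quad\Delta=C(\log n+\vt+\lambda\ell^2).
\]
Put $W=\vt h-\lambda-\Delta N(h/t+1/n)$. Since $N(F_\tau/t+\tau/n)\ge1$, we
have $\E_xe^{\bra{W,l_\tau}}\le e^{-1}$ for all $x$. By the strong Markov
property, $U(x)=\sum_{k\ge0}\E_xe^{\bra{W,l_k}}$ is bounded. It solves
$U=1+e^W\Pi U$, so $U\ge1$ and $\log(U/\Pi U)\ge W$. Hence
\[
I(\mu)\ge\bra{W,\mu}\ge\vt s-\lambda n-2\Delta N,
\]
which is \eqref{dual}.

By linear programming duality, there are weights $m_\omega\ge0$ on the short
types such that
\[
\sum m_\omega r\ge s-CN,\qquad\sum m_\omega k\le n+CN\ell^2,\qquad
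\sum m_\omega c(\omega)\le I(\mu)+CN\log n.
\]
All three error terms are negligible, by \eqref{scales}. The program has two
constraints, so we may assume that at most two weights are nonzero. Discard
any type with $m_\omega<\sqrt N$. This decreases the first sum by $o(t)$. The
remaining types have $c(\omega)\le Cw/\sqrt N$. Let $R=C'\sqrt{nw/N}$, with
$C'$ large. By \eqref{W2}, requiring such a loop to stay within distance $R$
of its base point multiplies its probability by at least $1-n^{-2}$.

Suppose that two types remain, based at $x_1$ and $x_2$; the case of one type
is simpler. The walk will perform $\lfloor(1-\e)m_\omega\rfloor$ loops of
each type in succession, in a profile $h'$ defined as follows.
\begin{itemize}
\item If $|x_1-x_2|>2R$, let
$h'(y)=\max(h(x_1+y),h(x_2+y))\ind_{|y|\le R}$. Both families of loops are
performed from the origin.
\item Otherwise let $h'=h(x_1+\cdot)$. Between the two families, the walk
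moves from $0$ to $x_2-x_1$ in $O(w/\sqrt N)$ hops of length at most $\ell$.
By \eqref{W3}, this takes time $O(n/\sqrt N)=o(n)$ and costs
$O(w\log n/\sqrt N)=o(w)$.
\end{itemize}
In both cases $\HH(h')\le\HH(f)$, the total time is less than $n$, and
\[
\P_0\big(\bra{h',l_n}\ge(1-O(\e))t\big)\ge e^{-I(\mu)-o(w)}.
\]
The first step follows from \eqref{dil}.

\medskip\noindent{\bf Second step: $\J\le(1+o(1))\tJ$.} Take $f$ optimal
within $1$ for $\tJ(n,t)$. By the first step, its total cost is at most $Mw$
for some $M$. By \eqref{loc2} with $y=2M$,
\[
\P_0(F_n\ge(1-O(\e))t)\ge\tfrac12\P_0(\bra{f,l_n}\ge t).
\]
Apply Lemma~\ref{loops} to the left side. Let $\mu$ be the sum of the
measures $\mu_B$ of the resulting loop events. Then
$\|\mu\|_1\le(1+o(1))n$ and $\bra{f,\mu}\ge(1-O(\e))t$. By
Lemma~\ref{DV}(i) and subadditivity,
\[
I(\mu)\le-\log\P_0(\bra{f,l_n}\ge t)+C\log n.
\]
We rescale $\mu$ by a factor $1-o(1)$ and use \eqref{dil}.
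Proposition~\ref{det} is proved.\qed

\subsection{On the decomposition of the scenery}\label{app-dec}
Let $m=\lceil L^{50}\rceil$. For $p_m(z)>0$ and $k\ge m$, define
\[
\beta_z=\E_0[l_m\mid S_m=z],\qquad
\kappa_{k,z}=\beta_z+G_{k-m}(\cdot-z)-G_k .
\]
A function $\zeta$ is {\it regular} if it has the following three properties.
\begin{enumerate}
\item[(R1)] $\|\zeta\|_\infty\le2L$.
\item[(R2)] $|\bra{\zeta(x+\cdot),\phi}|\le L^2\|\phi\|_2$ whenever
$|x|\le n^2$ and $\phi$ is one of $G_k,\beta_z,\kappa_{k,z}$, with $k\le n$
and $|z|\le n^2$.
\item[(R3)] There is a set $\D$ with $|\D|\le vm^{2d}$ such that
$|\E_x\bra{\zeta,l_m}^2-m\Sigma^2|\le mL^{-1/3}$ for all $x\notin\D$ with
$|x|\le n^2$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{dec}]
Put $e_x=\Ent(\nu_x)$. By the chain rule, $E_\nu\sum_xe_x=\Ent(\nu)$. Let
$\delta=L^{-1/2}$. For $\lambda$ with $H(\lambda)<\infty$, consider
\[
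T(y)=(\lambda y-H(\lambda))\ind_{|y|\le L}+(1-\delta)H^*(y)\ind_{|y|>L}.
\]
Chernoff's bound gives $P_\eta(H^*(\eta(0))>r)\le2e^{-r}$, and $H^*(y)\ge cL$
for $|y|>L$. So $E_\eta e^{T}\le1+C\delta^{-1}e^{-c\delta L}\le1+n^{-3d}$,
uniformly in $\lambda$. Now $e_x\ge\int T\,d\nu_x-\log E_\eta e^T$.
Optimizing over $\lambda$, we find
\[
e_x\ge(1-\delta)\int H^*(f(x))\,d\nu_x-n^{-3d}.
\]
Summing over $\Lambda$ proves the entropy bound.

Under $\nu$, the $\zeta(x)$ are martingale differences bounded by $2L$. This
gives (R1). By Azuma's inequality, for any deterministic $\phi$,
\begin{equation}\label{azuma}
\nu\big(|\bra{\zeta,\phi}|>L^2\|\phi\|_2\big)\le2e^{-L^2/8}.
\end{equation}
A union bound over polynomially many $\phi$ gives (R2).

For (R3), fix $x$ and write
$\E_x\bra{\zeta,l_m}^2=\sum_{y,z}Q(y,z)\zeta(y)\zeta(z)$, where
$Q(y,z)=\E_x[l_m(y)l_m(z)]$. The trace of $Q$ is $(2G-1)m+O(\sqrt m)$. By the
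Markov property, for $\phi\ge0$,
\[
\E_x\bra{\phi,l_m}^2\le2\big(\sup_y\E_y\bra{\phi,l_m}\big)^2
\le C\sqrt m\,\|\phi\|_2^2 .
\]
So $Q$ has operator norm $O(\sqrt m)$, and $\|Q\|_{HS}\le Cm^{3/4}$.

By \eqref{azuma}, with probability $1-o(1)$ all the predictable sums
$\sum_{y\prec z}Q(y,z)\zeta(y)$ are bounded by $L^2\|Q(\cdot,z)\|_2$.
Truncate them at this level and apply Azuma's inequality again. The
off-diagonal part of the quadratic form is then at most $2L^4\|Q\|_{HS}$ in
absolute value. Let $\sigma_y^2$ be the conditional variance of $\zeta(y)$
given the preceding sites. Azuma's inequality also bounds
$|\sum_yQ(y,y)(\zeta(y)^2-\sigma_y^2)|$ by $L^4\|Q\|_{HS}$. Thus, with
probability $1-o(1)$, simultaneously for all $|x|\le n^2$,
\[
\E_x\bra{\zeta,l_m}^2=\sum_yQ(y,y)\sigma_y^2+O(m/L).
\]

If $e_y\le L^{-5}$, Pinsker's inequality gives
$\sigma_y^2=\sigma^2+O(L^{-1/2})$. By Markov's inequality, with probability
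at least $1-M/L$, at most $vL^6$ sites have $e_y>L^{-5}$. Let $\D$ be the set
of points within distance $m$ of these sites. By \eqref{W2},
$\sum_{|y-x|>m}Q(y,y)\le Cm^2e^{-cm}$. So (R3) holds.
\end{proof}

\subsection{On the Gaussian contribution}
Let $\zeta$ be regular, $Y=\bra{\zeta,l_n}$, and $N=\lfloor n/m\rfloor$. Let
$\G$ be generated by the skeleton $S_0,S_m,\dots,S_{Nm}$ and by the path
after time $Nm$. Given $\G$, the $N$ blocks of length $m$ are independent
bridges. Let $Y_j=\sum_{jm\le k<(j+1)m}\zeta(S_k)$, and let $\bar Y_j$ and
$V_j$ be its conditional mean and variance given $\G$.

\begin{lemma}\label{skel}
There is $\N\in\G$ with $v^{-1}\log\P_0(\N)\to-\infty$ such that, outside
$\N$ and uniformly for $\vt=O(\theta)$,
\[
\log\E_0[e^{\vt Y}\mid\G]=n\vt^2\Sigma^2/2+o(v).
\]
\end{lemma}
\begin{proof}
We have $|\vt Y_j|\le2|\vt|Lm\to0$. A Taylor expansion and \eqref{scales} give
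\[
\log\E_0[e^{\vt Y}\mid\G]=\vt\sum_j\bar Y_j+\frac{\vt^2}2\sum_jV_j+o(v).
\]
Call an event {\it negligible} if its probability is eventually less than
$e^{-Mv}$, for every $M$. The event $\A^c$ is negligible. We define $\N$ as
the event that one of the bounds
\begin{equation}\label{two}
\Big|\sum_j\bar Y_j\Big|\le2tL^{-1/4},\qquad
\theta^2\Big|\sum_jV_j-n\Sigma^2\Big|\le vL^{-1/4}
\end{equation}
fails, and we show that it is negligible.

\smallskip\noindent{\it Norms of the kernels.} By \eqref{W1},
\[
p_m(z)\beta_z(y)=\sum_{i<m}p_i(y)p_{m-i}(z-y)
\le Cm^{-d/2}\big(G_m(y)+G_m(z-y)\big).
\]
So $p_m(z)\|\beta_z\|_2\le Cm^{1/4-d/2}$. Next, $\|l_m\|_2^2$ is at most twice
a sum of $m$ geometric variables, so $\E_0\|l_m\|_2^4\le Cm^2$. By Jensen's
inequality, $\E_0\|\beta_{S_m}\|_2^3\le Cm^{3/2}$. The Cauchy--Schwarz
inequality gives
\[
\sum_{|z|\le\sqrt m\log m}p_m(z)\|\beta_z\|_2^2
\le(Cm^{1/4}\log^dm)^{1/2}(Cm^{3/2})^{1/2}.
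\]
For the other $z$ we use $\|\beta_z\|_2\le m$ and \eqref{W2}. Altogether,
$\E_0\|\beta_{S_m}\|_2^2\le Cm^{9/10}$. By Plancherel's identity and
\eqref{W1}, for every $k$,
\[
\|G_k(\cdot-z)-G_k\|_2^2\le C\int_{[-\pi,\pi]^d}
\frac{\min(1,|z|^2|\xi|^2)}{|\xi|^4}\,d\xi\le C|z|.
\]
Also $\|G_k-G_{k-m}\|_2\le\|G_m\|_2$. Therefore
\[
\|\kappa_{k,z}\|_2\le\bar\kappa(z):=\|\beta_z\|_2+C(|z|^{1/2}+m^{1/4}),
\qquad\E_0\bar\kappa(S_m)^2\le Cm^{9/10}.
\]

\smallskip\noindent{\it The conditional means.} Put $z_j=S_{(j+1)m}-S_{jm}$
and $\Delta_j=\bra{\zeta(S_{jm}+\cdot),\kappa_{(N-j)m,z_j}}$. By telescoping,
\[
\sum_j\bar Y_j=\bra{\zeta,G_{Nm}}+\sum_j\Delta_j .
\]
By (R2), the first term is $O(L^2n^{1/4})$. Since $\E_0\kappa_{k,S_m}=0$, the
variables $\Delta_j'=\Delta_j\ind_{|S_{jm}|\le n^2}$ are martingale
differences, and they equal $\Delta_j$ on $\A$. They satisfy
$|\Delta'_j|\le L^2\bar\kappa(z_j)$. This follows from (R2) if
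$|z_j|\le n^2$, and from $|\Delta_j|\le4Ln$ otherwise.

Take $\lambda=\pm L^{1/2}\theta$. Then
$|\lambda|L^2\bar\kappa(z)\le o(1)(1+|z|/m)$. With \eqref{W2}, we get
\[
\E_0[e^{\lambda\Delta_j'}\mid S_0,\dots,S_{jm}]
\le\exp(C\lambda^2L^4m^{9/10})\le\exp(Cm\theta^2).
\]
Since $n\theta^2\le v$, the probability that $|\sum\Delta'_j|>tL^{-1/4}$ is
at most $2\exp(Cv-L^{1/4}v)$. This settles the first bound in \eqref{two}.

\smallskip\noindent{\it The conditional variances.} We have
$0\le V_j\le4L^2m^2$. If $t\ge n$, then $n\theta^2\le vn^{-b}$, and the second
bound in \eqref{two} holds surely. Assume $t<n$. Taking $s=1$ in \eqref{w}
gives $v\le t^{d/(d+2)}$, that is $\theta v^{2/d}\le1$.

By Azuma's inequality, $|\sum_j(V_j-\E_0[V_j\mid S_{jm}])|\le n/L$, except
with probability $\exp(-n^{1-o(1)})$, which is negligible. If $S_{jm}=x$ with
$|x|\le n^2$ and $x\notin\D$, then (R2) and (R3) give
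\[
\E_0[V_j\mid S_{jm}]=\E_x\bra{\zeta,l_m}^2
-\E_0\bra{\zeta(x+\cdot),\beta_{S_m}}^2=m\Sigma^2+O(mL^{-1/3}).
\]
At most $l_\infty(\D)$ blocks start in $\D$, and each contributes
$O(L^2m^2)$. By \eqref{W1}, $\sup_x\E_xl_\infty(\D)\le C|\D|^{2/d}$. The
Markov property then gives, as in \cite[Lemma 1.2]{AC1},
\[
\P_0(l_\infty(\D)>y)\le2\exp(-cy|\D|^{-2/d}).
\]
For $y=v\theta^{-2}m^{-3}$ this is at most $2\exp(-cv/(\theta m^7))$, which
is negligible. Since $\theta^2L^2m^2y=vL^2/m$, the second bound in
\eqref{two} also fails only on a negligible event.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gauss}]
Let $B_s=\{F\ge s\}\setminus\N$ and $\alpha_n=1-2/L$. For $\vt=O(\theta)$,
define $\widetilde\P$ by
\[
d\widetilde\P=\frac{e^{\vt Y}}{\E_0[e^{\vt Y}\mid\G]}\,d\P_0 .
\]
It agrees with $\P_0$ on $\G$. Given $\G$, the blocks remain independent, and
the law of each has a density in $[e^{-1/L},e^{1/L}]$ with respect to the
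original bridge.

We can therefore turn a sample of either measure into a sample of the other.
We keep each block independently with probability $e^{-1/L}$, and resample it
from a residual law otherwise. Since $h\ge0$, the loss in $F$ has conditional
mean at most $F/L$, given the initial sample. It is thus at most $2F/L$ with
probability at least $1/2$. Hence
\[
\tfrac12\P_0(B_{s/\alpha_n})\le\widetilde\P(B_s)\le2\P_0(B_{\alpha_ns}).
\]
By Lemma~\ref{skel},
\begin{equation}\label{sand}
e^{-o(v)}\,\P_0(B_{s/\alpha_n})\le e^{-n\vt^2\Sigma^2/2}\,\E_0[e^{\vt Y};B_s]
\le e^{o(v)}\,\P_0(B_{\alpha_ns}).
\end{equation}

For (i), use Chebyshev's inequality and \eqref{sand} with
$\vt=\min(u/(n\Sigma^2),\,2M\theta/\e)$. For this choice,
\[
\vt u-n\vt^2\Sigma^2/2\ge\vt u/2\ge\min\big(u^2/(2n\Sigma^2),Mv\big).
\]

For (ii), put $s_i=\alpha_n^is$. The sequence $\P_0(B_{s_i})$ is
nondecreasing, and it starts above $\frac12\P_0(F\ge s)\ge\frac12e^{-Mv}$. So
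there is $1\le i\le2\sqrt L$ with
$\P_0(B_{s_{i+1}})\le e^{o(v)}\P_0(B_{s_{i-1}})$. Note that $s_i=s-o(t)$. Let
$\widehat\P=\P_0(\,\cdot\mid B_{s_i})$. By \eqref{scales}, we may assume along
a subsequence that $n\theta^2\Sigma^2/v\to\gamma\in[0,\Sigma^2]$ and
$u/t\to y$. Then \eqref{sand} gives, for every real $z$,
\[
v^{-1}\log\widehat\E\,e^{zvY/t}\longrightarrow\gamma z^2/2 .
\]
If $\gamma>0$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} yields
\[
\widehat\P(Y>u-\e t/2)\ge e^{-vy^2/(2\gamma)-o(v)}
=e^{-u^2/(2n\Sigma^2)-o(v)}.
\]
If $\gamma=0$, the hypothesis $u^2/(2n\Sigma^2)\le Mv$ forces $y=0$, and the
probability on the left tends to one by Chebyshev's inequality. Multiplying
by $\P_0(B_{s_i})\ge\frac12\P_0(F\ge s)$ proves (ii).
\end{proof}

\end{document}
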